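\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\pc}{\pi^\circ}
\newcommand{\FL}[1]{\lfloor #1\rfloor}
\newcommand{\CL}[1]{\lceil #1\rceil}

\title{Circular Separation Dimension of\\ Complete Graphs and Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2pc}

\begin{abstract}
The \emph{circular separation dimension} $\pc(G)$ is the size of a smallest
family of circular orderings of $V(G)$ in which no two nonincident edges
have alternating endpoints in every member.  Loeb and West placed its maximum
over $n$-vertex graphs between $\Omega(\log\log n)$ and $O(\log n)$.  We
determine the maximum asymptotically:
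\[
\pc(K_n)=\sqrt{2\log_2 n}+O(\log\log n).
\]
The same formula gives the number of permutations of an $n$-set needed to
order every $4$-subset in at least five ways, sharpening a theorem of Gir\~ao,
Michel, and Tamitegama.

We also prove that $\pc(G)\le2$ for every planar graph $G$, as conjectured by
Bharathi, De, and Lahiri.  Finally, we answer a question of Loeb and West on
the fractional separation dimension of trees: its supremum is exactly $\sqrt2$.
\end{abstract}

\section{Introduction}

Let $e$ and $f$ be nonincident edges of a graph $G$.  A linear ordering of
$V(G)$ \emph{separates} them if the intervals they span are disjoint.  A
circular ordering \emph{separates} them if they do not cross when drawn as
chords; otherwise they \emph{alternate}.  A family of orderings is
\emph{separating} if each pair of nonincident edges is separated by some
member.  The least size of a separating family is the \emph{separation
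dimension} $\pi(G)$ in the linear case and the \emph{circular separation
dimension} $\pc(G)$ in the circular case.  Closing a line into a circle
preserves separation, so $\pc(G)\le\pi(G)$.  Neither parameter increases on
passing to a subgraph.  Our graphs are finite and simple, and $\lg$ means
$\log_2$.

Separation dimension is due to Basavaraju, Chandran, Golumbic, Mathew, and
Rajendraprasad~\cite{BCGMR}, who identified it with the boxicity of the line
graph.  They showed that its maximum is $\Theta(\log n)$ over $n$-vertex graphs
and is $3$ over planar graphs.  Over graphs with maximum degree $\Delta$, the
maximum is $\Theta(\Delta)$, by Alon et al.~\cite{ABCMR} and Scott and
Wood~\cite{SW}.

Loeb and West~\cite{LW} introduced the circular parameter and found that it
behaves differently.  One circular ordering suffices precisely for outerplanar
graphs, and two suffice for all bipartite graphs.  For complete graphs their
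bounds were exponentially far apart:
\[
\lg\log_3(n-1)<\pc(K_n)\le4\log_{3/2}n.
\]
This is a Ramsey problem about cyclic orders.  Up to reflection, four points
have three circular arrangements, distinguished by which pair of chords
alternates.  Thus $\pc(K_n)>m$ means that any $m$ circular orderings of $n$
points agree, up to reflection, on some four points.  We solve the problem
asymptotically.

\begin{theorem}\label{main}
For $n\ge4$, let $k$ be the least positive integer with $n\le2^{k(k+1)/2}$.
Then
\[
k-1\le\pc(K_n)\le k+\CL{\lg k}+2.
\]
In particular, $\pc(K_n)=\sqrt{2\lg n}+O(\log\log n)$.
\end{theorem}

The closest earlier work concerns partial shattering.  Let $f_4(n,t)$ be the
least number of linear orderings of an $n$-set that induce at least $t$
different orderings on each $4$-subset.  Answering questions of
F\"uredi~\cite{Fur} and of Johnson and Wickes~\cite{JW}, Gir\~ao, Michel, and
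Tamitegama~\cite{GMT} proved $f_4(n,t)=\Theta(\sqrt{\log n})$ for $5\le t\le8$.
Their arguments can be adapted to give $\pc(K_n)=\Theta(\sqrt{\log n})$, with
lower bound about $\frac12\sqrt{\lg n}$ and an unspecified constant in the
upper bound.  We take two ideas from them: the obstruction that we call a rigid
quadruple, and the device of sorting words by one block before comparing them
lexicographically.

Matching the bounds requires a further idea on each side.  In
Section~\ref{sec:lower} we find two large sets that no ordering interleaves.
The loss in size is governed by the number of comparison patterns that actually
occur, and this number halves each time the step is repeated.  In
Section~\ref{sec:upper} we use blocks of lengths $1,\dots,k$, and the ordering
that sorts by one block also encodes one bit of information about each later
block.  The two arguments also give $f_4(n,5)=\sqrt{2\lg n}+O(\log\log n)$.
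We have not determined the second-order term; the bounds in
Theorem~\ref{main} differ by $\frac12\lg\lg n+O(1)$.

\begin{question}
Is $\pc(K_n)=\sqrt{2\lg n}+\frac12\lg\lg n+O(1)$?
\end{question}

In Sections~\ref{sec:rect} and~\ref{sec:planar} we turn to planar graphs, where
the linear result gives $\pc(G)\le3$.  Bharathi, De, and Lahiri~\cite{BDL}
conjectured that two circular orderings always suffice, and they proved this
for $2$-outerplanar graphs and series-parallel graphs.  We prove their
conjecture.

\begin{theorem}\label{planar}
If $G$ is planar, then $\pc(G)\le2$.
\end{theorem}

Hence $\pc(G)=2$ whenever $G$ is planar but not outerplanar.  We obtain two
linear orderings from a tiling by rectangles and then insert the contents of
each separating triangle next to its middle vertex.  The bound fails already
for graphs with no $K_5$-minor (Proposition~\ref{apex}).

Section~\ref{sec:trees} concerns the other parameter introduced in~\cite{LW}.
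The \emph{fractional separation dimension} $\pi_f(G)$ is the least ratio $a/b$
for which a list of $a$ linear orderings separates each pair of nonincident
edges $b$ or more times.  Loeb and West proved $\pi_f(T)<\sqrt2$ for every tree
$T$ and gave trees with values approaching $4/3$.  They asked for the supremum,
expecting it to lie strictly between these numbers.  In fact their upper bound
is optimal.

\begin{theorem}\label{trees}
The supremum of $\pi_f(T)$ over all trees $T$ is $\sqrt2$.
\end{theorem}

They also asked about planar graphs with girth at least $g$.  We deduce that
the supremum for that class is $\sqrt2+O(1/g)$.

\begin{question}
For fixed $g\ge5$, what is the exact supremum of $\pi_f$ over planar graphs
with girth at least $g$?
\end{question}

\section{Rigid Quadruples}\label{sec:lower}

Fix linear orderings $<_1,\dots,<_m$ of a finite set $V$, where $m\ge1$.
Distinct elements $a,b,c,d$ form a \emph{rigid quadruple} if each of these
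orderings lists them as
\[
abcd,\qquad badc,\qquad cdab,\qquad\text{or}\qquad dcba.
\]
In all four cases $ac$ and $bd$ alternate.  Thus cutting open the circles in a
separating family for $K_n$ yields linear orderings with no rigid quadruple.

The \emph{type} of an ordered pair $(u,v)$ of distinct elements is the set
$s(u,v)=\{i\colon u<_iv\}$.  For $S\subseteq V$ and disjoint $A,B\subseteq V$,
let
\[
T(S)=\{s(u,v)\colon u,v\in S,\ u<_1v\},\qquad
T(A,B)=\{s(a,b)\colon a\in A,\ b\in B\}.
\]
Every member of $T(V)$ contains $1$, so $|T(V)|\le2^{m-1}$.

Splitting at the median once per ordering, as in~\cite{BCGMR,GMT}, produces
subsets $A$ and $B$ of $S$ with $|T(A,B)|=1$ and size about $|S|/2^m$.  A
suitable choice at each split replaces $2^m$ by twice the number of types.

\begin{lemma}\label{split}
If $|S|\ge2$, then $S$ has disjoint subsets $A$ and $B$ such that $|T(A,B)|=1$
and $|A|=|B|\ge\FL{|S|/2}/|T(S)|$.
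\end{lemma}

\begin{proof}
Let $\rho=\FL{|S|/2}/|T(S)|$.  We maintain disjoint nonempty sets $A$ and $B$
with
\begin{equation}\label{ratio}
|A|=|B|\ge\rho\,|T(A,B)|.
\end{equation}
Initially, let $A$ consist of the first $\FL{|S|/2}$ elements of $S$ under
$<_1$ and $B$ of the last $\FL{|S|/2}$.  Since $T(A,B)\subseteq T(S)$,
\eqref{ratio} holds.

Process the orderings $<_2,\dots,<_m$ in turn.  For $<_i$, let $L$ be the first
half of $A\cup B$ and $R$ the second half.  If $L$ equals $A$ or $B$, then make
no change.  Otherwise, consider the pairs
\[
(A\cap L,\ B\cap R)\qquad\text{and}\qquad(A\cap R,\ B\cap L).
\]
Each consists of two nonempty sets of equal size, and the two sizes sum to
$|A|$.  Every type arising from the first pair contains $i$, and no type
arising from the second does.  Their sets of types are therefore disjoint
subsets of $T(A,B)$.  Hence one of the two pairs satisfies \eqref{ratio}, and
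we replace $(A,B)$ with it.

At the end, each ordering puts all of $A$ before all of $B$ or all of $B$
before all of $A$.  Thus $|T(A,B)|=1$, and \eqref{ratio} gives $|A|\ge\rho$.
\end{proof}

\begin{theorem}\label{lower}
If $m$ linear orderings of $V$ have no rigid quadruple, then
$|V|<2^{1+m(m+1)/2}$.
\end{theorem}

\begin{proof}
We prove by induction on $j\ge0$ that $|T(S)|\le2^{j-1}$ implies
$|S|<2^{1+j(j+1)/2}$.  The theorem is the case $S=V$ and $j=m$.  For $j=0$ the
set $T(S)$ is empty, so $|S|\le1$.

For $j\ge1$ we may assume $|S|\ge2$.  Take $A$ and $B$ from Lemma~\ref{split}.
Suppose that $s(a,b)=s(c,d)$ for some $a,b\in A$ and $c,d\in B$.  Each ordering
puts $\{a,b\}$ entirely before or entirely after $\{c,d\}$, and it puts $a$
before $b$ exactly when it puts $c$ before $d$.  These four elements then form
a rigid quadruple.

Hence $T(A)$ and $T(B)$ are disjoint subsets of $T(S)$, and by symmetry we may
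assume $|T(A)|\le2^{j-2}$.  The induction hypothesis gives
$|A|\le2^{1+j(j-1)/2}-1$.  Since $\FL{|S|/2}\le2^{j-1}|A|$, we obtain
\[
|S|\le2^j|A|+1\le2^{1+j(j+1)/2}-2^j+1<2^{1+j(j+1)/2}.\qedhere
\]
\end{proof}

\section{Complete Graphs}\label{sec:upper}

For the upper bound, our vertices are the binary words of a fixed length.  A
\emph{node} is a proper prefix of such a word, and $u\wedge v$ denotes the
longest common prefix of distinct words $u$ and $v$.  For a set $F$ of nodes,
the \emph{$F$-ordering} compares $u$ and $v$ lexicographically when
$u\wedge v\notin F$ and in the opposite way when $u\wedge v\in F$.  It is the
order of the leaves of the binary tree after exchanging the two subtrees at
each node of $F$.  In particular, the words extending any given node are
consecutive.  Orderings of this kind go back to Hajnal and Spencer
(see~\cite{Spe}).

Let $Q$ be a set of four words.  Exactly three nodes have the form $u\wedge v$
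with $u,v\in Q$.  The shortest is the \emph{top node} of $Q$, and the other two
are its \emph{lower nodes}.  An ordering of $Q$ is \emph{compatible} if, for
each lower node $p$, the words of $Q$ extending $p$ are consecutive.  It then
either lists those extending $p0$ before those extending $p1$ or does the
opposite; in the latter case it \emph{reverses} $p$.  There are eight
compatible orderings, obtained from the lexicographic ordering by exchanges at
the three nodes.

\begin{lemma}\label{parity}
A compatible ordering of $Q$ has the same alternating pair as the lexicographic
ordering if and only if it reverses both lower nodes or neither.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the lower nodes, with $p$ at least as long as $q$.  Exactly
two words $a,b\in Q$ extend $p$.  Name the others $c$ and $d$ so that the words
extending $q$ are either $c,d$ or $a,b,c$.

In a compatible ordering, $a$ and $b$ are consecutive.  Hence exactly one of
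them is next to $c$ on the circle.  The alternating pair is $\{ac,bd\}$ if that
word is $b$, and it is $\{bc,ad\}$ if that word is $a$.  An exchange at the top
node only rotates the circle.  An exchange at $p$ swaps $a$ and $b$.  An
exchange at $q$ either swaps $c$ and $d$ or moves $c$ to the other side of
$\{a,b\}$.  Thus each exchange at a lower node switches the alternating pair.
\end{proof}

\begin{theorem}\label{upper}
If $k\ge1$ and $n\le2^{k(k+1)/2}$, then $\pc(K_n)\le k+\CL{\lg k}+2$.
\end{theorem}

\begin{proof}
We may take the vertices to be all binary words of length $k(k+1)/2$.  Divide
the positions into consecutive \emph{blocks} $1,\dots,k$, where block $j$ has
length $j$.  A node \emph{belongs to block $j$} if the position following it
lies in block $j$.  Its \emph{local part} is then the portion of it lying in
block $j$, a word of length at most $j-1$.  Its \emph{label} is the word of
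length $j$ formed from the local part by appending a single $1$ and then
zeros.  The label determines the local part.

We use the following linear orderings, each closed into a circle.
\begin{enumerate}
\item[(O1)] The lexicographic ordering.
\item[(O2)] For $1\le h\le\CL{\lg k}$, the $E_h$-ordering.  Here $E_h$ consists
of the nodes belonging to blocks $j$ such that the $h$th binary digit of $j-1$
is $1$.
\item[(O3)] For $0\le i\le k$, an ordering $\tau_i$.  Let $F_i$ consist of the
nodes that belong to a block $j$ with $j>i$ and whose label has $1$ in position
$i+1$.  Let $\tau_0$ be the $F_0$-ordering.  For $i\ge1$, form $\tau_i$ by
sorting the words lexicographically by their contents in block $i$ and breaking
ties by the $F_i$-ordering.
\end{enumerate}
There are $k+\CL{\lg k}+2$ orderings in all.

Consider a $4$-set $Q$ with lower nodes $p$ and $q$.  Of the three pairs of
nonincident edges in $Q$, the lexicographic ordering separates two.  It
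suffices to find an ordering whose alternating pair on $Q$ differs from the
lexicographic one.

\smallskip
\emph{Case 1: $p$ and $q$ belong to different blocks.}
Some $E_h$ contains exactly one of them, and Lemma~\ref{parity} applies.

\smallskip
\emph{Case 2: $p$ and $q$ belong to block $j$ and have different local parts.}
Their labels differ in position $i+1$ for some $i$ with $0\le i<j$, so $F_i$
contains exactly one of $p$ and $q$.  If $i\ge1$, then the words extending $p$
all agree on block $i$, because $i<j$.  Hence, whether or not $i=0$, they are
consecutive in $\tau_i$ and appear there in the $F_i$-ordering.  The same holds
for $q$.  Thus $\tau_i$ is compatible on $Q$ and reverses exactly one lower
node, and Lemma~\ref{parity} applies.

\smallskip
\emph{Case 3: $p$ and $q$ belong to block $j$ and have the same local part $z$.}
Now $p$ and $q$ have equal length, so $Q$ consists of words $a,b,c,d$ extending
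$p0,p1,q0,q1$, respectively.  Lexicographically they appear as $abcd$ or
$cdab$, with alternating pair $\{ac,bd\}$.  Block $j$ begins with $z0$ in $a$
and $c$, and it begins with $z1$ in $b$ and $d$.  Hence $\tau_j$ puts both of
$a,c$ before both of $b,d$, and it separates this pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is Theorem~\ref{upper}.  Let $m=\pc(K_n)$; since $n\ge4$, we
have $m\ge1$ and $k\ge2$.  If $m\le k-2$, then Theorem~\ref{lower} gives
\[
n<2^{1+(k-2)(k-1)/2}\le2^{(k-1)k/2},
\]
contradicting the choice of $k$.  Finally, $k=\sqrt{2\lg n}+O(1)$.
\end{proof}

\begin{cor}
$f_4(n,5)=\sqrt{2\lg n}+O(\log\log n)$.
\end{cor}

\begin{proof}
Define $k$ as in Theorem~\ref{main}.  A rigid quadruple receives at most four
orderings, so Theorem~\ref{lower} gives $f_4(n,5)\ge k-1$ as above.

For the upper bound, let $L=k(k+1)/2$.  Choose $r$ subsets of
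$\{0,\dots,L-1\}$ whose intersections with any $3$-set include all eight of its
subsets.  Random subsets do this with positive probability when
$8L^3(7/8)^r<1$, so we may take $r=O(\log L)=O(\log\log n)$.  For each chosen
subset, add to the orderings in Theorem~\ref{upper} the $F$-ordering, where $F$
consists of the nodes whose length lies in that subset.

If the lower nodes of a $4$-set have different lengths, then the added
orderings induce all eight compatible orderings on it.  If the lengths are
equal, then they induce the four that reverse both lower nodes or neither.
These four have the same alternating pair by Lemma~\ref{parity}, so the
separating family supplies a fifth.
\end{proof}

\section{Orderings from Rectangles}\label{sec:rect}

In this section we find two linear orderings for triangulated quadrilaterals
with no separating triangles.  A \emph{rectangle} is a set
$R=[l(R),r(R)]\times[b(R),t(R)]$ with nonempty interior.  The first lemma is
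essentially due to Guibas and Yao~\cite{GY}; we include a short proof.

\begin{lemma}\label{sweep}
A finite family of rectangles with pairwise disjoint interiors has a linear
ordering in which $R$ precedes $S$ whenever $R\ne S$, $l(R)<r(S)$, and
$b(R)<t(S)$.
\end{lemma}

\begin{proof}
Write $R\to S$ when these conditions hold; we must show that this digraph is
acyclic.  It has no $2$-cycle, since the two interiors would intersect.  On a
shortest cycle, choose $S$ to minimize $r(S)$, and let $P$ and $Q$ be its
predecessor and successor.  We have $P\ne Q$ and $l(P)<r(S)\le r(Q)$.  Since
$P\to Q$ would shorten the cycle, $b(P)\ge t(Q)$.  Now
$b(S)<t(Q)\le b(P)<t(P)$ and $l(S)<r(S)\le r(P)$.  Hence $S\to P$, which gives
a $2$-cycle.
\end{proof}

We also need to compare rectangles on opposite sides of a common line.
Relations of this kind appear in the strong poset of a rectangulation
(see~\cite{ACFF}).  Here we obtain them by a perturbation.

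\begin{lemma}\label{strong}
A finite family of rectangles with pairwise disjoint interiors has a linear
ordering in which $R$ precedes $S$ whenever $R\ne S$ and one of the following
holds:
\begin{enumerate}
\item[\rm(1)] $l(R)<r(S)$ and $b(R)<t(S)$;
\item[\rm(2)] $r(R)<l(S)$ and $b(R)=t(S)$;
\item[\rm(3)] $t(R)<b(S)$ and $l(R)=r(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each rectangle $R=[l,r]\times[b,t]$ with
\[
R^*=[\,l+\epsilon t,\ r+\epsilon b\,]\times[\,b+\epsilon r,\ t+\epsilon l\,].
\]
Choose $\epsilon>0$ small enough to preserve all strict inequalities between
coordinates.  Then each $R^*$ is a rectangle, and disjoint rectangles remain
disjoint.  If $R$ and $S$ touch, then they can be named so that $r(R)=l(S)$ and
$b(R)\le t(S)$, or so that $t(R)=b(S)$ and $l(R)\le r(S)$.  These cases give
$r(R^*)\le l(S^*)$ and $t(R^*)\le b(S^*)$, respectively.  Thus the new
rectangles have disjoint interiors.

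Each of (1), (2), (3) implies $l(R^*)<r(S^*)$ and $b(R^*)<t(S^*)$.  Indeed, in
(2) we have $l(R)<r(S)$ and $t(S^*)-b(R^*)=\epsilon(l(S)-r(R))>0$, and (3) is
symmetric.  Now apply Lemma~\ref{sweep}.
\end{proof}

A \emph{frame} is a plane graph whose outer face is bounded by a $4$-cycle
$x,y,w,z$, such that $y$ and $z$ are nonadjacent, every inner face is a
triangle, and every $3$-cycle bounds an inner face.  We use the theorem on
rectangular duals of Ko\'zmi\'nski and Kinnen~\cite{KK} in the following
standard form (see also~\cite{EMSV,KH}).

\begin{theorem}[\cite{KK}]\label{dual}
Let $H$ be a frame in which $x$ and $w$ are nonadjacent.  The inner vertices of
$H$ can be represented by rectangles that tile a rectangle $D$, with no four
sharing a point, so that two of them share a segment of positive length exactly
when the vertices are adjacent.  Moreover, the rectangles along the left, top,
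right, and bottom sides of $D$ represent the inner neighbors of $x$, $y$, $w$,
and $z$, respectively.
\end{theorem}

\begin{theorem}\label{frame}
Every frame $H$ has a separating pair of linear orderings of the form
\[
\sigma_1=(z,x,\dots,y),\qquad\sigma_2=(y,x,\dots,z).
\]
\end{theorem}

\begin{proof}
If $x$ and $w$ are nonadjacent, then take the tiling in Theorem~\ref{dual} and
attach rectangles for $x$ and $w$ along the whole left and right sides of $D$.
If they are adjacent, then $H$ has only four vertices, and we represent $x$ and
$w$ by the left and right halves of a square.  In both cases, next attach
rectangles for $y$ and $z$ along the whole top and bottom of the resulting
rectangle.  Every edge of $H$ now corresponds to a \emph{contact}, meaning a
segment of positive length shared by two rectangles.  No four rectangles share
a point.  We identify vertices with their rectangles.

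Let $\sigma_1$ be given by Lemma~\ref{strong}.  Obtain $\sigma_2$ by applying
that lemma after reflecting the tiling in a horizontal line.  Thus $R$ precedes
a different rectangle $S$ in $\sigma_2$ whenever one of the following holds:
\begin{enumerate}
\item[($1'$)] $l(R)<r(S)$ and $t(R)>b(S)$;
\item[($2'$)] $r(R)<l(S)$ and $t(R)=b(S)$;
\item[($3'$)] $b(R)>t(S)$ and $l(R)=r(S)$.
\end{enumerate}
Rules (1) and ($1'$) put $x$, $y$, and $z$ in the required positions.

Let $RR'$ and $SS'$ be nonincident edges.  If their contacts are not collinear,
then choose points $p\in R\cap R'$ and $q\in S\cap S'$ differing in both
coordinates.  We may assume that $p$ is to the left of $q$.  If $p$ is lower
than $q$, then (1) puts both of $R,R'$ before both of $S,S'$ in $\sigma_1$.  If
$p$ is higher, then ($1'$) does so in $\sigma_2$.

Suppose that the contacts lie on a horizontal line.  Name the rectangles so
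that $R$ and $S$ are below the line and the contact of $RR'$ is the left one.
Then $r(R)\le l(S)$ and $r(R')\le l(S')$.  By (1), the ordering $\sigma_1$ puts
$R$ before $S$ and $S'$, and it puts $R'$ before $S'$.  By (2), it therefore
separates the edges if $r(R')<l(S)$.  By ($1'$), the ordering $\sigma_2$ puts
$R'$ before $S$ and $S'$, and it puts $R$ before $S$.  By ($2'$), it therefore
separates the edges if $r(R)<l(S')$.  If both inequalities fail, then
\[
r(R')\ge l(S)\ge r(R)\ge l(S')\ge r(R').
\]
Equality holds throughout, so the four rectangles share a point, a
contradiction.

Finally, suppose that the contacts lie on a vertical line, with $R$ and $S$ to
its left and the contact of $RR'$ the lower one.  Then $t(R)\le b(S)$ and
$t(R')\le b(S')$.  Rules (1) and (3) separate the edges in $\sigma_1$ if
$t(R')<b(S)$, while ($1'$) and ($3'$) separate them in $\sigma_2$ if
$t(R)<b(S')$.  Again, failure of both inequalities forces four rectangles to
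share a point.
\end{proof}

\section{Planar Graphs}\label{sec:planar}

Every planar graph is a subgraph of a plane triangulation, so
Theorem~\ref{planar} follows from the next statement.  In a circular ordering,
the vertices of a triangle cut the circle into three arcs.  The \emph{arc of}
an edge of the triangle is the one bounded by the ends of that edge.

\begin{theorem}\label{triang}
Let $G$ be a plane triangulation, and let $xy$ and $xz$ be any two edges of its
outer triangle.  Then $G$ has a separating pair of circular orderings such that
all inner vertices lie in the arc of $xy$ in the first ordering and in the arc
of $xz$ in the second.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$; the statement is trivial for three vertices.  For
larger $G$, let $w$ be the third vertex of the inner face at $yz$.  Then
$w\ne x$, and $G-yz$ has outer cycle $x,y,w,z$.

The open discs bounded by two $3$-cycles of a plane graph are nested or
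disjoint.  Form $H$ from $G-yz$ by deleting every vertex that lies inside a
$3$-cycle of $G-yz$.  The maximal discs become the inner faces of $H$, and $H$
is a frame.  Take $\sigma_1$ and $\sigma_2$ from Theorem~\ref{frame}.

We identify each inner face $t$ of $H$ with its bounding triangle.  Let $I_t$
be the set of vertices of $G$ inside $t$, and let $G_t$ be the triangulation
induced by $V(t)\cup I_t$.  Since $t$ does not contain both $y$ and $z$, the
graph $G_t$ is smaller than $G$.  Every edge of $G-yz$ either is an edge of $H$
or has an end in some $I_t$, in which case it lies in $G_t$.

\smallskip
\emph{The orderings.}
For $i\in\{1,2\}$, let $m_i(t)$ be the middle one of the three vertices of $t$
in $\sigma_i$.  Choose an edge $g_i(t)$ of $t$ incident to $m_i(t)$ so that
\[
g_1(t)\ne g_2(t),\qquad g_1(t)\ne xz,\qquad g_2(t)\ne xy.
\]
This is possible because there are two candidates for each $i$, and $t$
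contains at most one of $xy$ and $xz$.  By the induction hypothesis, $G_t$ has
a separating pair of circular orderings in which the $i$th ordering puts $I_t$
in the arc of $g_i(t)$.

Extend $\sigma_i$ to a linear ordering $\sigma_i^*$ of $V(G)$ by replacing each
vertex $u$ of $H$ with an interval, the \emph{cluster} of $u$.  It consists of
$u$ and all sets $I_t$ with $m_i(t)=u$.  Place each such $I_t$ as a consecutive
block on the side of $u$ that faces the other end of $g_i(t)$.  Blocks on the
same side of $u$ may come in any order.  In the restriction to $V(G_t)$, the
set $I_t$ now lies in the arc of $g_i(t)$.  We can therefore order $I_t$ so
that this restriction, read circularly, is the $i$th ordering chosen for $G_t$
or its reflection.

Neither $y$ nor $z$ is ever a middle vertex.  If $m_1(t)=x$, then $t$ contains
$z$, and $g_1(t)\ne xz$ ensures that $I_t$ is placed after $x$.  Hence
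$\sigma_1^*=(z,x,\dots,y)$, and similarly $\sigma_2^*=(y,x,\dots,z)$.  Closing
these orderings into circles puts the inner vertices of $G$ in the required
arcs.

\smallskip
\emph{Separation.}
Let $e$ and $f$ be nonincident edges of $G$.  Since $y$ and $z$ are consecutive
on both circles, we may assume that neither edge is $yz$.  If both lie in one
$G_t$, then they are separated by construction.  Assume that no $G_t$ contains
both.

To each edge of $G-yz$ we assign \emph{carriers}, which are edges of $H$.  An
edge of $H$ is its own carrier.  The carriers of an edge joining $I_t$ to a
vertex $p$ of $t$ are the two edges of $t$ at $p$.  The carriers of an edge
within $I_t$ are all three edges of $t$.  In $\sigma_i$, the closed interval
spanned by any edge of $t$ contains $m_i(t)$.  Consequently, if $g$ is a
carrier of an edge, then both ends of that edge lie in clusters of vertices in
the closed interval spanned by $g$.  If $e$ and $f$ have nonincident carriers,
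then some $\sigma_i$ separates those carriers, and hence $\sigma_i^*$ separates
$e$ and $f$.

It remains to find such carriers.  This is immediate when $e,f\in E(H)$, so
suppose that $e$ has an end in $I_t$.  Let $p$ be the end of $e$ on $t$, if
there is one.  We claim that $f$ has a carrier $h$ that avoids $p$ and is not
an edge of $t$.  If $f\in E(H)$, then take $h=f$.  Otherwise $f$ has an end in
$I_s$ for some face $s\ne t$, and $s$ and $t$ share at most two vertices.  If
$p$ is a vertex of $s$, then let $h$ be the edge of $s$ opposite $p$.  It is a
carrier of $f$ because $p\notin f$, and it is not an edge of $t$ because
$V(s)\ne V(t)$.  If $p$ is not a vertex of $s$ or does not exist, then note
that $f$ has at least two carriers, at most one of which is an edge of $t$.
This proves the claim.

Since $h$ is not an edge of $t$, it contains at most one vertex of $t$, and
that vertex is not $p$.  Thus some edge of $t$ avoids $h$ and contains $p$ if
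$p$ exists.  This edge is a carrier of $e$ nonincident to $h$.
\end{proof}

The complete $4$-partite graph $K_{1,1,1,7}$ has no $K_5$-minor and becomes
planar when one vertex is deleted.  Nevertheless, two orderings do not suffice
for it.

\begin{prop}\label{apex}
$\pc(K_{1,1,1,7})\ge3$.
\end{prop}

\begin{proof}
Let $x,y,z$ form the singleton parts, and suppose that two circular orderings
are separating.  No other vertex $v$ lies in the arc of $xy$ in both orderings,
since $xy$ and $zv$ would alternate twice; the same holds for the other arcs.
This leaves six possibilities for the ordered pair of arcs containing $v$, so
two vertices $v$ and $w$ use the same pair.

After renaming vertices and reflecting circles, the first ordering contains
$(x,v,w,y,z)$ and the second contains $(x,v,w,z,y)$ or $(x,w,v,z,y)$.  In the
former case $xw$ and $vy$ alternate twice.  In the latter case $vy$ and $wz$
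do.
\end{proof}

\section{Trees and Large Girth}\label{sec:trees}

All orderings in this section are linear.  We use the two bounds provided by
the separation game of~\cite{LW}.  If some random ordering separates each pair
of nonincident edges with probability at least $p$, then $\pi_f(G)\le1/p$.  If
the pairs have nonnegative weights with total $W$, and no ordering separates
pairs of total weight more than $M$, then $\pi_f(G)\ge W/M$.

Since $\pi_f(T)<\sqrt2$ for every tree $T$~\cite{LW}, the next result proves
Theorem~\ref{trees}.

\begin{theorem}\label{dary}
For $d\ge2$, let $T_d$ be the rooted tree in which all leaves have depth $d+2$
and every other vertex has $d$ children.  Then
$\pi_f(T_d)\ge(d\sqrt2-1)/(d+2)$.
\end{theorem}

\begin{proof}
Let $\lambda=\sqrt2-1$, and write $u'$ for the parent of a non-root vertex $u$.
Let $u$ have depth $j$ with $1\le j\le d$, let $a$ be a child of $u$, and let
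$b$ be a child of $a$.  Give the pair $\{ab,uu'\}$ weight $\lambda d^{-j-2}$.
For each child $x$ of $u$ other than $a$, give $\{ab,ux\}$ weight $d^{-j-3}$.
There are $d^{j+2}$ choices for $b$, so each $j$ contributes total weight
$\lambda+(d-1)/d$.  Hence $W=d\sqrt2-1$.  Fix an ordering; we show that it
separates weight at most $d+2$.

For a vertex $a$ that is neither the root nor a leaf, let $\gamma(a)$ be the
fraction of its children $b$ such that $a'$ lies between $a$ and $b$.  For a
child $a$ of a non-root vertex $u$, define $w(a)$ as a sum over the neighbors
$x$ of $u$ other than $a$ such that $a$ does not lie between $u$ and $x$.  The
neighbor $u'$ contributes $\lambda$ to this sum, and a child of $u$ contributes
$1/d$.

If $ab$ and $ux$ are separated, then $a$ is not between $u$ and $x$, and $u$ is
not between $a$ and $b$.  Thus the separated weight contributed by $j$ is at
most the average, over the vertices $a$ of depth $j+1$, of
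\begin{equation}\label{local}
w(a)\bigl(1-\gamma(a)\bigr)\le\max\{w(a),\lambda\}-\lambda\gamma(a).
\end{equation}
We claim that every $u$ with depth between $1$ and $d$ satisfies
\begin{equation}\label{avg}
\frac1d\sum_{a\colon a'=u}\max\{w(a),\lambda\}\le1+\frac1d+\lambda\gamma(u).
\end{equation}

Let $\beta$ be the fraction of the children of $u$ on the side of $u$ away from
$u'$.  The fraction not lying between $u$ and $u'$ is then $\beta+\gamma(u)$.
Of two children on opposite sides of $u$, each contributes to the value of $w$
at the other.  For two on the same side, exactly one does.  Therefore
\begin{align*}
\frac1d\sum_{a\colon a'=u}w(a)
&\le\lambda\bigl(\beta+\gamma(u)\bigr)+2\beta(1-\beta)
   +\frac{\beta^2+(1-\beta)^2}2\\
&=1+\lambda\gamma(u)-\Bigl(\frac1{\sqrt2}-\beta\Bigr)^2.
\end{align*}
If $w(a)<\lambda$, then $a$ lies between $u$ and $u'$, and
$w(a)=\beta+(r-1)/d$ when $a$ is the $r$th closest child to $u$ on that side.
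Such children exist only when $\beta<\lambda$.  There are then at most
$(\lambda-\beta)d+1$ of them, each with $\lambda-w(a)\le\lambda-\beta$.
Replacing $w(a)$ with $\max\{w(a),\lambda\}$ therefore raises the average by at
most $(\lambda-\beta)^2+1/d$.  Since $\beta<\lambda<1/\sqrt2$, this proves
\eqref{avg}.

Let $\Gamma_j$ be the average of $\gamma$ over the vertices of depth $j$.  By
\eqref{local} and \eqref{avg}, the total separated weight is at most
\[
\sum_{j=1}^d\Bigl(1+\frac1d+\lambda\Gamma_j-\lambda\Gamma_{j+1}\Bigr)
\le d+1+\lambda<d+2.\qedhere
\]
\end{proof}

\begin{cor}
For $g\ge5$, the supremum of $\pi_f$ over planar graphs with girth at least $g$
is at least $\sqrt2$ and at most $\sqrt2\,g/(g-4)$.
\end{cor}

\begin{proof}
The class contains all trees, which gives the lower bound.  Let $G$ be a graph
in the class.  By Euler's Formula, any nonempty set of $s$ vertices spans at
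most $g(s-1)/(g-2)$ edges.  Replace each edge with $g-2$ parallel copies.
Nash-Williams~\cite{NW} proved that a loopless multigraph decomposes into $g$
forests if every nonempty set of $s$ vertices spans at most $g(s-1)$ edges.
Hence $G$ has a list of $g$ forests that covers each edge exactly $g-2$ times.
Any two edges lie together in at least $g-4$ of these forests.

Choose one of the forests uniformly at random and extend it to a tree on
$V(G)$, using nonedges of $G$ if needed.  By the bound for trees in~\cite{LW},
some random ordering separates each pair of nonincident edges of this tree with
probability at least $1/\sqrt2$.  Each pair of nonincident edges of $G$ is thus
separated with probability at least $(g-4)/(g\sqrt2)$.
\end{proof}

\end{document}
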